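# Min-wise hashing for polygons and polytopes with relative error

Claude

*Autonomous unpublished manuscript*

## Abstract

Gudmundsson and Pagh gave locality-sensitive hash functions of small description size for histograms and polygons. Their collision probability approximates the Jaccard similarity $J$ with additive error $\varepsilon$, and they asked whether the error can be made multiplicative. We answer this in both settings, with error at most $\varepsilon\min(J,1-J)$. We also remove their assumptions of fuzzy boundaries, density and fixed total weight, and extend the result to every fixed dimension.

An $n$-vertex polygon on the $N\times N$ grid is hashed in expected time $O(n\log(N/\varepsilon)+\varepsilon^{-1}\log(1/\varepsilon))$, using $O(\log N+\log^2(1/\varepsilon))$ random bits. A table of size $\mathrm{poly}(1/\varepsilon)$ removes the second term of the running time.

## 1. Introduction

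The Jaccard similarity of two regions is $J(P,Q)=\operatorname{vol}(P\cap Q)/\operatorname{vol}(P\cup Q)$. For nonnegative vectors it is $J(\mathbf x,\mathbf y)=\sum_i\min(x_i,y_i)/\sum_i\max(x_i,y_i)$. We want a random function with a short description and fast evaluation, under which two objects collide with probability close to $J$.

### 1.1 Previous results

For constant $\varepsilon$, Gudmundsson and Pagh [GP, Theorems 1 and 2] construct hash functions described by $O(1)$ words, with the following guarantees. Here $p$ is the size of the coordinate range.

* **Vectors.** For vectors with $n$ entries and a prescribed common total weight, the time is $O(n\log p)$ and the collision probability is $J\pm\varepsilon$.
* **Polygons.** The time is $O(t\log p/\alpha)$, where $t$ is the cost of a point-in-polygon test and the thickened polygons must fill an $\alpha$ fraction of a fixed square. The collision probability is $J'\pm\varepsilon$. Here $J'$ is a *fuzzy* similarity, in which each boundary may move by a constant fraction of the polygon's diameter.

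They ask whether the additive error in these two theorems can be improved to a multiplicative one. I know of no earlier solution. The best related results fall into three groups.

**Exact collision probability with unlimited randomness.** For vectors, consistent weighted sampling takes time $O(n)$ [Iof], and [Chr] computes many samples quickly. These analyses assume fully random functions. For polygons, PolyMinHash [Sub] uses rejection sampling from a bounding box. It needs $1/\alpha$ trials in expectation, which can be $\Theta(N^2)$ on the $N\times N$ grid. The polygon hashing of [KT] concerns a different distance.

**Range-efficient pairwise independent sampling.** This is known for intervals [PaTi], for boxes [TW], and recently for convex bodies in fixed dimension [UV]. It suffices for estimating volumes, but it does not give min-wise hashing. Linear hash functions can favour one element by a logarithmic factor, both modulo a prime [BCFM, PaTh] and over $\mathbb F_2$ [CHLW].

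**Min-wise families with short seeds.** On a universe of size $N$, relative error $\varepsilon$ is achieved with $O(\log(N/\varepsilon)\log(1/\varepsilon))$ bits [Ind], or with $O(\log(N/\varepsilon)\log\log(N/\varepsilon))$ bits [SSZZ, GY]. For $\varepsilon=2^{-O(\log N/\log\log N)}$, $O(\log N)$ bits suffice [CHL]. These functions are evaluated point by point. To my knowledge, no polylogarithmic-time algorithm is known for minimizing any of them over a triangle.

### 1.2 New results

Fix the dimension $d$; implicit constants may depend on it. Let $N\ge2$, $0<\varepsilon\le1/2$ and $\lambda=\log(N/\varepsilon)$. We use a word RAM with $\Theta(\lambda)$-bit words, and count an arithmetic operation on $O(\lambda)$-bit rationals as one step. As in [GP], primes are fixed parameters of a family. The seed length is the logarithm of the size of the uniform sample space.

A *shape* is a nonempty union of full-dimensional simplices with vertices in $\{0,\dots,N\}^d$. It is given as a list of $n$ such simplices with disjoint interiors. An $n$-vertex polygon, with or without holes, can be triangulated into $O(n)$ triangles in time $O(n\log n)=O(n\lambda)$.

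**Theorem 1 (polygons and polytopes).** There are three explicit random hash functions, A, B and C. For each of them, $H(P)$ depends only on the point set $P$, and all shapes $P,Q$ satisfy

$$\bigl|\Pr[H(P)=H(Q)]-J\bigr|\le\varepsilon\min(J,1-J),\qquad J=J(P,Q).\tag{1}$$

Their costs are as follows.

| | Seed length | Evaluation time |
|---|---|---|
| A | $O(\lambda/\varepsilon)$ | $O(n\lambda/\varepsilon)$, worst case |
| B | $O(\log N+\log^2\frac1\varepsilon)$ | $O(n\lambda+\frac1\varepsilon\log\frac1\varepsilon)$, expected |
| C | $O(\log N+\log\frac1\varepsilon\log\log\frac4\varepsilon)$ | $O(n\lambda)$, expected |

For A the simplices may overlap. C uses a table computed once from the seed, in time and space $\varepsilon^{-O(1)}$.

**Theorem 2 (vectors).** Guarantee (1) holds, with the same seed lengths and table size, for all nonzero vectors in $\{0,\dots,N\}^N$, whatever their total weights. Suppose a vector is given by its $n$ nonzero entries. Then A takes worst-case time $O(n\lambda/\varepsilon)$, B takes expected time $O(n+\lambda+\frac1\varepsilon\log\frac1\varepsilon)$, and C takes expected time $O(n+\lambda)$.

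For constant $\varepsilon$, version A answers the question of [GP] with $O(1)$ words and worst-case time $O(n\log N)$. Versions B and C remove the factor $1/\varepsilon$ from the cost per simplex, and for vectors they also remove the logarithmic cost per entry. The seed length of C matches the bounds of [GY] and [CHL] above, which do not provide range efficiency.

All three functions return the first point of the input in a random order on a grid. The order is approximately min-wise independent on *all* subsets of the grid, so it also applies in the membership-test model of [GP]. There, for constant $\varepsilon$, an $\alpha$-dense set is hashed with relative error in expected time $O(\log N+t/\alpha)$; see the end of Section 4.

### 1.3 Ideas and credit

Although one linear hash function is badly biased, the pointwise minimum of $m\ge3$ independent ones has relative bias $O(1/m)$. This gives A. It is in the spirit of the Palm–Khinchin theorem on superposed point processes.

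For B and C we use only three linear functions. We give each grid point many copies, indexed by two extra coordinates, and delete all but a $\Theta(\varepsilon)$ fraction of the copies pseudorandomly. The extra coordinates make collinear triples rare, and collinear triples are the only obstruction to 3-wise independence of a linear function. The copies with small hash value are lattice points in a convex body, so they can be listed quickly.

Following a linear sample by a stronger second hash is an idea of [GP]. Our count of collinear triples is a discrete analogue of Rogers' second-moment calculation for random lattices [Rog]. Truncated inclusion–exclusion is used as in [Ind], and lattice enumeration follows [LLL, Len].

## 2. Orders from independent layers

Write $[L]=\{0,\dots,L-1\}$ and $U=[L]^d$, with $L\ge2$. Let $0<\delta\le1/2$. In Sections 2–4, $\lambda$ denotes $\log(L/\delta)$. A random total order on $U$ is *$\delta$-min-wise* if

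$$\Pr[\operatorname{first}(S)=y]=(1\pm\delta)/|S|\qquad\text{for all }y\in S\subseteq U.$$

Let $\mathcal C$ be a finite set of *colours*, let $0<\rho\le1$, and let $p$ be a prime. A *layer* consists of two independent random objects:

* a set $W\subseteq\mathcal C$ of *live* colours, such that $|W|=\rho|\mathcal C|$ always and $\Pr[c\in W]=\rho$ for each $c$;
* a function $h:U\times\mathcal C\to[p]$ with uniform, pairwise independent values.

A point $(x,c)$ is live if $c$ is. Given $m$ independent, identically distributed layers $(W_i,h_i)$, put

$$G(x)=\min_{1\le i\le m}\ \min_{c\in W_i}h_i(x,c).$$

Order $U$ by $G$, breaking ties lexicographically.

For the analysis, fix $y\in S\subseteq U$ and set

$$s=|S|,\qquad Z=S\times\mathcal C,\qquad \Delta=\rho|Z|/p.$$

For a threshold $\theta\in[p]$ we always write $\tau=\theta\Delta$. In a single layer, let $E_\theta$ be the event that no live $z\in Z$ has $h(z)<\theta$. Define

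$$q(\theta)=\Pr[E_\theta],\qquad 
\tilde q(\theta)=\frac1{|\mathcal C|}\sum_{z_0\in\{y\}\times\mathcal C}\Pr[E_\theta\mid z_0\text{ live},\ h(z_0)=\theta].$$

**Lemma 3.** We have $1-\tau\le q(\theta)\le1/(1+\tau)$. Moreover,

$$\Sigma-\frac{m^2|Z|^2}{p}\le s\Pr[\operatorname{first}(S)=y]\le\Sigma,
\qquad\text{where }\ \Sigma=m\Delta\sum_{\theta\in[p]}\tilde q(\theta)q(\theta)^{m-1}.$$

*Proof.* Given $W$, the number of live $z\in Z$ with $h(z)<\theta$ has mean $\tau$ and second moment at most $\tau+\tau^2$. By the Cauchy–Schwarz and Markov inequalities, it is positive with probability between $\tau/(1+\tau)$ and $\tau$. This proves the first claim.

Let $F$ count the pairs $(i,z_0)$ with $z_0\in\{y\}\times W_i$ and $h_i(z_0)=\min_{x\in S}G(x)$. Conditioning on $h_i(z_0)$ and using the independence of the layers gives

$$\mathbb EF=m|\mathcal C|\,\frac\rho p\sum_\theta\tilde q(\theta)q(\theta)^{m-1}=\Sigma/s.$$

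Let $F'$ count the pairs $(i,z_0)$ with $z_0\in\{y\}\times\mathcal C$ whose hash value is shared by another pair $(i',z)$ with $z\in Z$. Then $\mathbb EF'\le m^2|\mathcal C||Z|/p$.

At most one pair is counted by $F$ but not by $F'$, and if there is one, then $y$ is first. Hence $F-F'\le\mathbf 1[\operatorname{first}(S)=y]\le F$. Take expectations. ∎

**Order A.** Use a single colour, $\rho=1$, and $m=\lceil4/\delta\rceil+2$. Let $p$ be the least prime with $p\ge2m^2L^{2d}/\delta$. In each layer let $h(x)=(a_0+a\cdot x)\bmod p$, with uniform coefficients. The seed length is $O(\lambda/\delta)$.

**Proposition 4.** Order A is $\delta$-min-wise.

*Proof.* Pairwise independence and a union bound give $\tilde q(\theta)\ge1-\tau$. Also $p\Delta=s\ge1$. Comparing monotone sums with integrals, we get

$$\frac m{m+1}=m\int_0^1(1-\tau)^m\,d\tau\le\Sigma\le m\Delta+m\int_0^\infty(1+\tau)^{1-m}\,d\tau=m\Delta+\frac m{m-2}.$$

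Each of $1/(m+1)$, $2/(m-2)$, $m\Delta$ and $m^2s^2/p$ is at most $\delta/2$. Apply Lemma 3. ∎

## 3. Three thinned layers suffice

### 3.1 Orders B and C

Let $K\ge4$ be an integer; we will take $K=\Theta(1/\delta)$. Choose a prime $\ell\in[K^4,2K^4]$ and put

$$r=\lceil\ell/K\rceil,\qquad \rho=r/\ell\in[1/K,2/K],\qquad M=\ell L,\qquad\mathcal C=[M]^2.$$

Choose a prime $p\in[KM^{2d+4},2KM^{2d+4}]$, and use $m=3$ layers. In each layer,

$$h(z)=(a_0+a\cdot z)\bmod p\qquad(z\in\mathbb Z^{d+2}),$$

with uniform coefficients. Each layer also has an independent random function $f:[\ell]\to[\ell]$. A colour $c=(c_1,c_2)\in\mathbb Z^2$ is live if

$$\bigl(f(c_1\bmod\ell)+c_2\bigr)\bmod\ell<r.$$

Since $\ell\mid M$, exactly a $\rho$ fraction of $\mathcal C$ is live, whatever $f$ is. Call $c_1\bmod\ell$ the *class* of $c$, and of any point $(x,c)$. We need two properties of $f$.

* **(F1)** Each colour is live with probability exactly $\rho$.
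* **(F2)** For any $j$ colours of distinct classes, the probability that none is live is $(1-\rho)^j\pm K^{-2}$.

**Order B.** Let $f$ be a uniform polynomial over $\mathbb F_\ell$ of degree less than $k=\lceil2e(3\ln K+1)\rceil$. Its values are uniform and $k$-wise independent, so (F1) holds.

For (F2), put $j_0=\lceil3\ln K/\rho\rceil$ and first suppose $j\le j_0$. By the Bonferroni inequalities, both the probability in question and $(1-\rho)^j$ lie between the inclusion–exclusion sums truncated at orders $k-1$ and $k$. These sums differ by

$$\binom jk\rho^k\le(ej\rho/k)^k\le2^{-k}\le K^{-3}.$$

For $j>j_0$, monotonicity puts both quantities in $[0,2K^{-3}]$. This proves (F2). The seed length of the order is $O(\log L+\log^2K)$.

**Order C.** We use the generator of Gopalan and Yehudayoff [GY]. It produces, in polynomial time, a string in $[u]^v$ from $O((\log\log v+\log(u/\eta))\log\log(u/\eta))$ random bits. Every product set $A_1\times\dots\times A_v$ receives its uniform probability up to additive error $\eta$.

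Take $u=v=\ell$ and $\eta=K^{-2}$. Obtain $f$ by adding one independent uniform element of $\mathbb F_\ell$ to all entries of the string. This shift gives (F1). For each fixed shift, the event in (F2) is a product set, so (F2) holds. The seed length of the order is $O(\log L+\log K\log\log K)$.

### 3.2 Conditioning on one hash value

Keep the notation of Section 2. Call $z\in Z$ *low* if $h(z)<\theta$, whether or not it is live. Let $X$ be the number of low points, and let $\mu=|Z|\theta/p=\tau/\rho$.

**Lemma 5.** Let $1\le\theta\le p/(2M)$ and $z_0\in Z$. Conditioned on $h(z_0)=\theta$:

1. $\mathbb EX=\mu-\theta/p$ and $\operatorname{Var}X=O(\mu)$.
2. With probability $1-O((\mu+\mu^2)/\ell)$, the low points and $z_0$ all have distinct classes.

Without conditioning, the same holds with $\mathbb EX=\mu$ and with $z_0$ omitted.

*Proof.* Each class contains exactly $|Z|/\ell$ points of $Z$. The unconditioned statement therefore follows from pairwise independence and a union bound.

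Now condition on $h(z_0)=\theta$. The vector $a$ remains uniform. For $z\ne z_0$, the value

$$u(z)=\bigl(-a\cdot(z-z_0)\bigr)\bmod p$$

is uniform, and $z$ is low exactly when $1\le u(z)\le\theta$. This gives the mean.

Call a pair of distinct points $z,z'\in Z\setminus\{z_0\}$ *collinear* if $z-z_0$ and $z'-z_0$ are linearly dependent over $\mathbb Q$. For a non-collinear pair, some $2\times2$ minor of these two vectors is nonzero. Its absolute value is below $2M^2<p$, so $u(z)$ and $u(z')$ are independent.

A collinear pair can be named so that

$$z-z_0=jv,\qquad z'-z_0=iv,\qquad v\in\mathbb Z^{d+2},\quad\gcd(i,j)=1,\quad 1\le|i|\le j<M,\quad i\ne j.$$

Call $j$ the *height* of the pair. Both colour coordinates of $z$ agree with those of $z_0$ modulo $j$. So there are at most $s\lceil M/j\rceil^2\le4|Z|/j^2$ choices of $z$, and at most $2j$ choices of $i$. Hence at most $8|Z|/j$ pairs have height $j$.

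Such a pair satisfies $i\,u(z)\equiv j\,u(z')\pmod p$. If both points are low, the two sides differ by less than $2M\theta\le p$, so they are equal. Then $j\mid u(z)$. Thus both points are low with probability at most $\theta/(jp)$, and

$$\mathbb E[\text{number of collinear pairs of height }j\text{ with both points low}]\le 8\mu/j^2.\tag{2}$$

Only collinear pairs contribute covariances, so $\operatorname{Var}X\le\mu+16\mu\sum_jj^{-2}=O(\mu)$.

For part 2, the probability that some low point has the class of $z_0$ is at most $\mu/\ell$. The probability that some non-collinear pair of low points shares a class is at most $\mu^2/\ell$.

It remains to consider a collinear pair that shares a class different from that of $z_0$. Let $v'$ be the first colour coordinate of $v$. Then $\ell\mid(j-i)v'$ and $\ell\nmid v'$. So $\ell\mid j-i$, which forces $j\ge\ell/2$. By (2), such a pair of low points exists with probability $O(\mu/\ell)$. ∎

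### 3.3 The min-wise property

**Lemma 6.** If $\tau\le\ln K$, then both $q(\theta)$ and $\tilde q(\theta)$ equal $e^{-\tau}\pm O(\rho)$.

*Proof.* The case $\theta=0$ is trivial. Otherwise $\mu\le K\ln K$ and $\theta/p\le K\ln K/M^2\le1/(2M)$, so Lemma 5 applies. Its exceptional probability is $O(K^2\ln^2K/K^4)=O(\rho)$.

Fix an $h$ for which the classes are distinct, and recall that $f$ is independent of $h$. In the unconditioned case, (F2) shows that $E_\theta$ has probability $(1-\rho)^X\pm\rho^2$. In the conditioned case, apply (F2) to the low points with and without $z_0$. Together with (F1), this gives

$$\Pr_f[E_\theta\mid z_0\text{ live}]=\frac{(1-\rho)^X-(1-\rho)^{X+1}\pm2\rho^2}{\rho}=(1-\rho)^X\pm2\rho.$$

It therefore suffices to show, in both cases, that $\mathbb E(1-\rho)^X=e^{-\tau}\pm O(\rho)$.

Let $\beta=-\ln(1-\rho)\in[\rho,\rho+\rho^2]$ and $\nu=\mathbb EX$. We have $\nu\ge\mu/2$ and $|\nu-\mu|\le1$. For $x\ge0$, Taylor's formula gives

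$$0\le e^{-\beta x}-e^{-\beta\nu}+\beta e^{-\beta\nu}(x-\nu)
=\beta^2(x-\nu)^2\int_0^1\xi\,e^{-\beta(\xi\nu+(1-\xi)x)}\,d\xi
\le\frac\beta\nu(x-\nu)^2.$$

The last step bounds the integrand by $e^{-\beta\xi\nu}$. Taking expectations,

$$|\mathbb Ee^{-\beta X}-e^{-\beta\nu}|\le\beta\operatorname{Var}(X)/\nu=O(\rho).$$

Finally, $|e^{-\beta\nu}-e^{-\beta\mu}|\le\beta$ and $|e^{-\beta\mu}-e^{-\tau}|\le(\beta-\rho)\mu e^{-\tau}\le\rho\tau e^{-\tau}\le\rho$. ∎

**Proposition 7.** There is an absolute constant $c_0$ such that orders B and C with $K=\lceil c_0/\delta\rceil$ are $\delta$-min-wise.

*Proof.* The choice of $p$ gives $\Delta\le\rho$ and $9|Z|^2/p\le9\rho$. By Lemma 3, it suffices to prove

$$\Delta\sum_\theta\tilde q(\theta)q(\theta)^2=\tfrac13\pm O(\rho).$$

Let $\theta^*=\lfloor(\ln K)/\Delta\rfloor$. This is less than $p$, because $p\Delta\ge M^2/K>\ln K$.

For $\theta\le\theta^*$ we have $\rho\le2e^{-\tau}$, so Lemma 6 gives $\tilde q(\theta)q(\theta)^2=e^{-3\tau}\pm O(\rho e^{-2\tau})$. These terms contribute

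$$\int_0^{\ln K}e^{-3\tau}\,d\tau\pm O(\Delta+\rho)=\tfrac13\pm O(\rho).$$

For $\theta>\theta^*$, monotonicity and Lemma 6 give $q(\theta)\le q(\theta^*)\le c'\rho$ for an absolute constant $c'$. Lemma 3 gives $q(\theta)\le1/\tau$. These terms therefore contribute at most

$$\int_0^\infty\min(c'\rho,1/\tau)^2\,d\tau=2c'\rho.\qquad∎$$

## 4. Finding the first point in orders B and C

### 4.1 Reduced bases

Let $\Lambda$ be a lattice of fixed dimension $D$, with successive minima $\gamma_1,\dots,\gamma_D$ in a Euclidean norm. Suppose a basis and the norm are specified by $O(\lambda)$-bit rationals. In $O(\lambda)$ operations on $O(\lambda)$-bit numbers, the LLL algorithm finds a *reduced* basis $b_1,\dots,b_D$. Such a basis satisfies

$$\prod_i\|b_i\|=O(\det\Lambda),\qquad\|b_i\|=O(\gamma_i)\tag{3}$$

[LLL, Propositions 1.6, 1.12 and 1.26]. For Theorem 2 we also need the following observation.

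**Lemma 8.** If the norm changes by at most a constant factor, a reduced basis can be reduced for the new norm in $O(1)$ operations.

*Proof.* Consider the potential $\prod_i\det(b_1,\dots,b_i)$, where each determinant is an $i$-dimensional volume in the new norm. Each LLL swap decreases it by at least a constant factor. Between swaps, LLL performs $O(1)$ operations and leaves it unchanged.

Minkowski's second theorem, applied to the sublattices spanned by $b_1,\dots,b_i$, shows that every basis has potential $\Omega(\prod_i\gamma_1\cdots\gamma_i)$. The old reduced basis still satisfies $\|b_i\|=O(\gamma_i)$ in the new norm, so its potential is $O(\prod_i\gamma_1\cdots\gamma_i)$. Hence there are $O(1)$ swaps. ∎

### 4.2 Listing live points

Fix a layer, put $D=d+3$, and let

$$\Lambda=\{(z,\eta)\in\mathbb Z^{d+2}\times\mathbb Z:\eta\equiv a\cdot z\pmod p\}.$$

A basis consists of the vectors $(e_j,a_j)$ and $(0,p)$. The graph of $h$ is the part of $\Lambda+(0,a_0)$ with last coordinate in $[p]$.

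A *container* is a closed, full-dimensional parallelepiped $\Pi\subset\mathbb R^d$ with $O(\lambda)$-bit rational vertices and $\Pi-\Pi\subset(-p,p)^d$. Its *weight* is

$$w(\Pi)=|(\Pi-\Pi)\cap\mathbb Z^d|\ \ge\ |\Pi\cap\mathbb Z^d|.$$

For an integer $1\le\theta<p$, let $\Gamma=\Pi\times[0,M-1]^2\times[0,\theta]$. A *basis for $(\Pi,\theta)$* is a basis of $\Lambda$ that is reduced in the norm making the edge vectors of $\Gamma$ orthonormal. This norm does not change when $\Pi$ is translated.

Put $\kappa=K\log K$ for order B and $\kappa=1$ for order C.

**Lemma 9.** Let $\omega=\rho\,w(\Pi)M^2\theta/p$. Given a basis for $(\Pi,\theta)$, all live $z\in(\Pi\cap\mathbb Z^d)\times\mathcal C$ with $h(z)\le\theta$ can be listed in expected time $O(1+\kappa\omega)$. Their expected number is at most $2\omega$. For order C this uses a table that depends only on $f$ and is built in time and space $K^{O(1)}$.

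*Proof.* The expected number of graph points in $\Gamma$ is at most $w(\Pi)M^2(\theta+1)/p\le2\omega/\rho$. Given $h$, each is live with probability $\rho$. This proves the bound on their number.

*A small box of candidates.* Write the points of $\Gamma$ as $(0,a_0)+\sum_iu_ib_i$. By (3) and Hadamard's inequality, the $i$th dual basis vector has norm $O(1/\|b_i\|)$. Since $\Gamma$ has diameter $\sqrt D$, the coefficient $u_i$ ranges over an interval of length $O(1/\|b_i\|)$. These intervals can be computed from the vertices of $\Gamma$ in constant time. Let $\mathcal B$ be the set of integer vectors in their product. Then

$$|\mathcal B|=O\Bigl(\prod_i(1+1/\|b_i\|)\Bigr).$$

Conversely, every integer combination $\sum_iu_ib_i$ with $|u_i|\le1/(D\|b_i\|)$ has norm at most $1$, and so lies in $\Gamma-\Gamma$. It follows that $|\mathcal B|=O(|\Lambda\cap(\Gamma-\Gamma)|)$.

An integer point $(z,\eta)\in\Gamma-\Gamma$ with $z\ne0$ has $z\not\equiv0\pmod p$, so it lies in $\Lambda$ with probability $1/p$. Among the points with $z=0$, only the origin lies in $\Lambda$. Therefore

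$$\mathbb E|\mathcal B|=O\bigl(1+w(\Pi)(2M)^2(2\theta+1)/p\bigr)=O(1+\omega/\rho).\tag{4}$$

*Order B.* Scan $\mathcal B$ and discard the points outside $\Gamma$. Evaluate $f$, in time $O(\log K)$, for each remaining point. The expected time is $O(1+(\omega/\rho)\log K)$.

*Order C.* Whether a point is live depends only on its colour modulo $\ell$, which is an affine function of its coefficient vector $u$. For every affine map $\psi:\mathbb Z^D\to\mathbb F_\ell^2$ and all side lengths $s_1,\dots,s_D\in\{1,\dots,K\}$, store the list of those $u\in[s_1]\times\dots\times[s_D]$ for which $\psi(u)$ is live. This table has size $O(\ell^{2D+2}K^{2D})=K^{O(1)}$.

Cut $\mathcal B$ into boxes with at most $K$ points per side. If no side of $\mathcal B$ exceeds $K$, one box suffices. Otherwise $2|\mathcal B|/K$ boxes suffice. Each box needs one table lookup, with its offset absorbed into $\psi$. Read the resulting lists and discard the points outside $\Gamma$.

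The set $\mathcal B$ does not depend on $f$. So by (F1), given $h$, the lists have expected total length $\rho|\mathcal B|$. By (4), the expected time is $O(1+\rho\,\mathbb E|\mathcal B|)=O(1+\omega)$. ∎

### 4.3 The search

**Proposition 10.** Let $S=S_1\cup\dots\cup S_n\subseteq U$. Suppose we are given containers $\Pi_i\supseteq S_i$, a membership test of cost $t$ for each $S_i$, and an $O(\lambda)$-bit number $\sigma$ with $0<\sigma\le|S|$. In orders B and C, $\operatorname{first}(S)$ can be found in expected time

$$O\Bigl(T+n+\frac{\kappa+t}{\sigma}\sum_iw(\Pi_i)\Bigr).$$

Here $T$ bounds the time to compute bases for all $(\Pi_i,\theta)$, for one layer and one threshold. One can always take $T=O(n\lambda)$.

*Proof.* Let $\bar\theta=\lceil p/(\rho\sigma M^2)\rceil$. The quantity being rounded is at least $1$, so $\bar\theta\le2p/(\rho\sigma M^2)$.

In round $j=0,1,\dots$, use the threshold $\theta_j=\min(p-1,2^j\bar\theta)$. For each layer and each $i$, apply Lemma 9 to $\Pi_i$ and keep the points $(x,c)$ with $x\in S_i$. Stop after the first round that keeps a point. Return the $x$ of a kept point with least hash value, breaking ties lexicographically. This is $\operatorname{first}(S)$, and the search stops at the latest when $\theta_j=p-1$.

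Let $Y_j$ be the work that one particular layer would perform in round $j$ if that round were run. It depends only on that layer's seed. By Lemma 9,

$$\mathbb EY_j=O\Bigl(T+n+2^j\,\frac{\kappa+t}\sigma\sum_iw(\Pi_i)\Bigr).$$

Round $j\ge1$ is run only if $\theta_{j-1}=2^{j-1}\bar\theta<p-1$ and the *other two* layers kept nothing at that threshold. This event is independent of $Y_j$. Since $2^{j-1}\bar\theta\Delta\ge2^{j-1}$, Lemma 3 bounds its probability by $4^{1-j}$. The expected work of the layer is thus at most $\mathbb EY_0+\sum_{j\ge1}4^{1-j}\,\mathbb EY_j$. Summing this series and adding the three layers gives the bound. ∎

In particular, suppose $S$ fills an $\alpha$ fraction of $U$ and is given by a membership test. Take the single container $[0,L]^d$ and $\sigma=\alpha L^d$. The expected time is then $O(\lambda+(\kappa+t)/\alpha)$, as claimed in Section 1.2.

## 5. Proofs of the theorems

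In any total order, $\operatorname{first}(S)=\operatorname{first}(S')$ exactly when $\operatorname{first}(S\cup S')\in S\cap S'$. For a $\delta$-min-wise order, summing over $S\cap S'$ and over $S\triangle S'$ gives

$$\begin{aligned}
\Pr[\operatorname{first}(S)=\operatorname{first}(S')]&=(1\pm\delta)\,\frac{|S\cap S'|}{|S\cup S'|},\\
\Pr[\operatorname{first}(S)\ne\operatorname{first}(S')]&=(1\pm\delta)\,\frac{|S\triangle S'|}{|S\cup S'|}.
\end{aligned}\tag{5}$$

### 5.1 A grid that preserves volumes

To obtain (1), the grid must represent every intersection and difference of shapes with small relative error. This includes those of volume zero, such as the common boundary of two adjacent polygons.

**Lemma 11.** There are an explicit integer $R=(N/\delta)^{O(1)}$ and an explicit $\zeta\in(0,1)^d$ with $O(\log N)$-bit rational coordinates such that the following holds. Put $L=RN$, and $\hat x=(x+\zeta)/R$ for $x\in[L]^d$. If $E$ is the union, intersection or symmetric difference of two shapes, then

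$$|\{x\in[L]^d:\hat x\in E\}|=(1\pm\delta)R^d\operatorname{vol}(E).$$

*Proof.* Let $N_1=d!\,N^d$ and $N_2=d!\,N_1^d$. Consider all hyperplanes $u\cdot x=b$ with $b\in\mathbb Z$, $u\in\mathbb Z^d\setminus\{0\}$ and $\|u\|_\infty\le N_1$. They include the facet hyperplanes of the cube $[0,N]^d$ and of every permitted simplex. They cut the cube into finitely many open convex cells. Apart from points on these hyperplanes, $E$ is a union of cells.

By Cramer's rule, the coordinates of each vertex of a cell have a common denominator of at most $N_2$. Taking $d+1$ affinely independent vertices shows that every cell has volume at least $V_0=1/(d!\,N_2^{d+1})$. Set

$$R=\lceil dN^{d-1}/(\delta V_0)\rceil,\qquad\zeta_i=(2N_1+1)^{-i}\quad(1\le i\le d).$$

For every permitted $u$ we have $|u\cdot\zeta|<1/2$. Also $u\cdot\zeta\ne0$, because its first nonzero term exceeds all later terms together in absolute value. So $u\cdot\zeta\notin\mathbb Z$, and no $\hat x$ lies on one of the hyperplanes.

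For a convex set $F\subseteq[0,L]^d$, the number of points of $[L]^d+\zeta$ in $F$ differs from $\operatorname{vol}(F)$ by at most $dL^{d-1}$. To see this, replace counting measure by Lebesgue measure one coordinate at a time. Each axis-parallel line meets $F$ in an interval, on which the two measures differ by at most $1$. The other coordinates have total mass $L^{d-1}$.

Apply this to a cell scaled by $R$. The relative error is at most $dL^{d-1}/(R^dV_0)\le\delta$. Now sum over the cells of $E$. ∎

### 5.2 Proof of Theorem 1

Take $\delta=\varepsilon/4$ and the grid of Lemma 11, so that $\log(L/\delta)=\Theta(\log(N/\varepsilon))$. Define

$$S_P=\{x\in[L]^d:\hat x\in P\},\qquad H(P)=\operatorname{first}(S_P),$$

using order A, B or C. The seed lengths were computed in Sections 2 and 3.1.

**Accuracy.** Combine Propositions 4 and 7, equation (5) and Lemma 11. The collision probability is $J$ times a factor in

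$$\left[\frac{(1-\delta)^2}{1+\delta},\frac{(1+\delta)^2}{1-\delta}\right]\subseteq[1-\varepsilon,1+\varepsilon].$$

The probability of no collision is $1-J$ times a factor in the same interval. Together these give (1).

**Time for A.** Eisenbrand [Eis] proved that an integer program with a fixed number of variables and constraints, and encoding length $O(\lambda)$, can be solved with $O(\lambda)$ arithmetic operations on $O(\lambda)$-bit rationals. For each layer and each input simplex $P_i$, solve the following program in $(x,g)\in\mathbb Z^{d+1}$:

$$\text{minimize }\ L^d(a_0+a\cdot x-gp)+\sum_{j=1}^dL^{d-j}x_j$$

$$\text{subject to }\ (x+\zeta)/R\in P_i,\qquad 0\le a_0+a\cdot x-gp\le p-1.$$

The constraints force $x\in[L]^d$. The objective orders points by hash value and then lexicographically. So the best of the $mn$ optima gives $H(P)$, whether or not the simplices overlap. The time is $O(mn\lambda)=O(n\lambda/\varepsilon)$.

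**Time for B and C.** For a simplex $P_i$ with vertices $v_0,\dots,v_d$, the set $S_{P_i}$ lies in the container

$$\Pi_i=Rv_0-\zeta+\sum_{j=1}^d[0,1]\cdot R(v_j-v_0).$$

The edge vectors of $\Pi_i$ are integral. The half-open parallelepiped they span therefore contains exactly $d!\,R^d\operatorname{vol}(P_i)$ integer points. Since $3^d$ integer translates of it cover $\Pi_i-\Pi_i$, we get

$$w(\Pi_i)\le3^dd!\,R^d\operatorname{vol}(P_i).$$

Take $\sigma=\frac12R^d\sum_i\operatorname{vol}(P_i)$. The interiors are disjoint, so Lemma 11 gives $\sigma\le|S_P|$. Also $\sum_iw(\Pi_i)=O(\sigma)$, and membership in a simplex takes constant time. Proposition 10 gives expected time $O(n\lambda+\kappa)$, as required. ∎

### 5.3 Proof of Theorem 2

Take $d=2$, $L=N$ and $\delta=\varepsilon$. Index the entries of a vector by $[N]$, and use the standard representation

$$S_{\mathbf x}=\{(i,j):0\le j<x_i\},\qquad H(\mathbf x)=\operatorname{first}(S_{\mathbf x}).$$

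The Jaccard similarity of $S_{\mathbf x}$ and $S_{\mathbf y}$ is exactly $J(\mathbf x,\mathbf y)$, so (5) gives (1).

For A, solve one integer program per layer and nonzero entry, as above.

For B and C, cover column $i$ by the container $\Pi_i=[i,i+1]\times[0,2^{g_i}]$, where $g_i=\lceil\log_2x_i\rceil$. The number $g_i$ is computable in constant time [FW]. We have $w(\Pi_i)=3(2^{g_i+1}+1)\le15x_i$. Take $\sigma=\sum_ix_i=|S_{\mathbf x}|$.

Up to translation, every container is $[0,1]\times[0,2^g]$ for some $0\le g\le\lceil\log_2N\rceil$. For a given layer and threshold, compute a basis for $g=0$ in time $O(\lambda)$. Increasing $g$ by one changes the norm by a factor of at most $2$, so by Lemma 8 each further basis costs $O(1)$. Thus $T=O(\lambda)$, and Proposition 10 gives expected time $O(n+\lambda+\kappa)$. ∎

## 6. Remarks

A bound on coordinate precision is necessary for (1) with a finite seed. A unit cube inside $[0,N]^d$ has similarity $N^{-d}$ with the whole cube, while every positive probability under a $b$-bit seed is at least $2^{-b}$. Hence $b\ge d\log_2N-1$. The seed length of B is therefore optimal up to a constant factor for $\varepsilon\ge2^{-O(\sqrt{\log N})}$, and that of C for $\varepsilon\ge2^{-O(\log N/\log\log N)}$.

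Two questions remain open. One is whether time $n\cdot\mathrm{polylog}(N/\varepsilon)$ is possible for polygons without a table. The other is whether the dependence on the dimension can be made polynomial.
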